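\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\rp}{r_{+}}
\newcommand{\VE}{V_{E}}

\title{\textbf{Geometric and Thermodynamic Volume of Charged Hairy Black Holes with Curved Horizons}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The thermodynamic volume of a neutral hairy black brane is proportional to the integral of the scalar potential behind its horizon, and the same has been conjectured for curved horizons. We derive the exact relation between the two volumes for static, electrically charged AdS black holes with planar, spherical or hyperbolic horizons in $D\geq4$ dimensions, with any number of scalars and a general potential. Curvature and charge each add a term of definite sign. For neutral hairy solutions, the planar formula becomes a strict upper bound for spherical horizons and a strict lower bound for hyperbolic ones. No other formula built from the interior geometry can replace it: we construct black holes that agree from the singularity to beyond the horizon and have different thermodynamic volumes. We also prove the reverse isoperimetric inequality for planar and hyperbolic horizons with an arbitrary potential, assuming a monotonic gauge coupling when there is charge. For spherical horizons the volume can be negative, but if the free energy is non-positive it exceeds $(D-1)/(2D-4)$ times the Euclidean volume, and this constant is optimal.
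\end{abstract}

\section{Introduction}

In extended black hole thermodynamics the cosmological constant is a pressure $P=-\Lambda/8\pi G$, the mass is an enthalpy, and the first law acquires a term $\Theta\,dP$ \cite{KRT,KMT}. The geometric meaning of the thermodynamic volume $\Theta$ is clear in the absence of scalar hair. Consider a Reissner--Nordstr\"om--AdS black hole with horizon radius $\rp$ and horizon area $\omega\rp^{D-2}$. For any horizon curvature $k=0,\pm1$, $\Theta$ equals the Euclidean volume
\begin{equation}\label{VE}
\VE=\frac{\omega\,\rp^{D-1}}{D-1}.
\end{equation}

Cveti\v c, Gibbons, Kubiz\v n\'ak and Pope \cite{CGKP} studied how this changes for more general solutions. They found that for the static black holes of gauged supergravity, $\Theta$ is an integral of the scalar potential from a suitable inner radius to the horizon. They also conjectured the reverse isoperimetric inequality $\Theta\geq\VE$.

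Ballon Bordo \cite{BB} turned the first observation into a general result for neutral black branes with one scalar. Write the potential as $2\Lambda u(\phi)$, with $u=1$ at infinity, and define the geometric volume
\begin{equation}\label{Vgeo}
V=\int d^{D-2}x\int_0^{\rp}dr\,\sqrt{-g}\;u(\phi).
\end{equation}
If $\sigma=\sqrt{-g_{tt}g_{rr}}$ behaves as $r^{\beta}$ at the singularity, his result is
\begin{equation}\label{planar}
\Theta=\left(1-\frac{\beta}{D-1}\right)V .
\end{equation}
(In \cite{BB} the exponent is $\alpha=-\beta$, and there is a conventional factor of $1/2$ that we recover in section \ref{s:first}.) That work keeps the scalar asymptotics fixed, and leaves as a conjecture that the two volumes are also proportional for spherical and hyperbolic horizons.

The closest later results concern four-dimensional interiors that are assumed to end in a Kasner regime. For charged branes, Lyu \cite{Lyu} obtains the grand potential from a radial charge evaluated at the singularity. For spherical horizons, Xiong and L\"u \cite{XL1,XL2} derive an interior first law, together with a Smarr relation that ties the integral of the potential to horizon and Kasner data. These works do not vary $\Lambda$ or compare $V$ with $\Theta$.

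The isoperimetric conjecture has also been open for general scalar potentials. For static solutions, Feng and L\"u \cite{FL} deduced it from a proposed horizon formula, $\Theta=\VE/\sigma(\rp)$, which they tested on examples. It has been checked for particular hairy families \cite{AMR,GWWY}, and argued for on specified branches of solutions in \cite{Kumar}. It fails for some rotating black holes in seven-dimensional supergravity \cite{GJN}, and for a hyperbolic hairy black hole in a modified theory of gravity \cite{Immirzi}.

Here we treat both conjectures for static, maximally symmetric horizons in Einstein--Maxwell--scalar theory. Equation (\ref{planar}) turns out to be the special case $k=Q=0$ of
\begin{equation}\label{intro-main}
\Theta=\left(1-\frac{\beta}{D-1}\right)V-k\,\mathcal K+\mathcal E ,
\end{equation}
where $\mathcal K$ and $\mathcal E$ are explicit integrals, with $\mathcal K>0$ whenever there is hair and $\mathcal E>0$ whenever there is charge. We assume neither a power law nor a Kasner regime. Apart from one degenerate case, the existence of $\beta$ follows from the finiteness of $V$ and of the electrostatic potential.

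Section 2 describes the solutions and their charges. In section 3 we derive (\ref{intro-main}) and the first law, show that the interior cannot determine $\Theta$ when $k\neq0$, and prove the isoperimetric bounds. Section 4 applies the results to exact solutions, including a family with fixed potential and fixed $\beta$ along which $\Theta/V$ takes every value in $(-\infty,1)$. Section 5 discusses the scope of the results.

\section{Hairy black hole solutions}

\subsection{Field equations and asymptotic behaviour}\label{s:setup}

Let $n=D-2\geq2$. We consider scalars $\phi=(\phi^1,\dots,\phi^N)$ and a Maxwell field, with action
\begin{equation}
I=\frac1{16\pi G}\int d^Dx\sqrt{-g}\left(R-\frac12\partial_\mu\phi\cdot\partial^\mu\phi-\frac14Z(\phi)F^2-2\Lambda u(\phi)\right),
\qquad \Lambda=-\frac{n(n+1)}{2\ell^2}.
\end{equation}
The functions $u$ and $Z>0$ are of class $C^2$, with $u(0)=1$. As in \cite{BB}, they do not depend on $\Lambda$, so the whole potential scales with the pressure. The fields depend only on the areal radius $r$, and
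\begin{equation}\label{metric}
ds^2=-r^2h\,dt^2+\frac{\sigma^2}{r^2h}\,dr^2+r^2d\Sigma_k^2,\qquad
A_t(r)=q\int_r^\infty\frac{\sigma\,ds}{Z s^n}.
\end{equation}
Here $d\Sigma_k^2$ is a compact $n$-dimensional space of constant curvature $k$ and volume $\omega$, and $A_t$ solves the Maxwell equation. Define
\begin{equation}\label{defs}
Y=\frac{r^{n+2}h'}{\sigma},\qquad m=-\frac{r^{n+1}h}{\sigma},\qquad
\mathcal U=2\Lambda r^nu+\frac{q^2}{2Zr^n}.
\end{equation}
The Einstein equations for $G^r{}_r-G^t{}_t$, $G^i{}_i-G^t{}_t$ (no sum) and $G^t{}_t$, followed by the scalar equation, are
\begin{align}
\sigma'/\sigma&=r|\phi'|^2/2n,\label{e1}\\
Y'&=\sigma\left(\frac{q^2}{Zr^n}-2k(n-1)r^{n-2}\right),\label{e2}\\
m'&=\sigma\left(\frac{\mathcal U}{n}-k(n-1)r^{n-2}\right),\label{e3}\\
(r\,m\,\phi')'&=-\sigma\,\partial_\phi\,\mathcal U.\label{e4}
\end{align}

The horizon $\rp$ is the largest zero of $h$, and we take it to be simple. Statements about the interior assume that the solution is regular for all $r>0$; inner horizons are allowed. Subscripts $+$ and $0$ denote values at $\rp$ and limits as $r\to0$. At infinity we require $\phi\to0$, $\sigma\to1$, $h\to\ell^{-2}$ and
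\begin{equation}\label{falloff}
\phi'=O(r^{-1-\Delta}),\qquad \Delta>0\ \text{ if }k=0,\qquad \Delta>\frac{n-1}{2}\ \text{ if }k\neq0 .
\end{equation}
The last condition is the unitarity bound of the dual theory, so both quantizations and mixed boundary conditions are allowed. By (\ref{e1}),
\begin{equation}\label{mono}
\sigma'\geq0,\qquad 0<\sigma\leq1,\qquad 1-\sigma=O(r^{-2\Delta}).
\end{equation}
We call a solution hairy if the scalars are not constant, which is equivalent to $\sigma\not\equiv1$.

\subsection{Charges}

Three integrals of $\sigma$ will appear repeatedly:
\begin{equation}\label{cpsiJ}
c(r)=r^{n-1}+(n-1)\int_r^\infty(1-\sigma)s^{n-2}ds,\qquad \psi(r)=qA_t(r),\qquad J(r)=\int_r^\infty\frac{\sigma\,ds}{s^{n+2}}.
\end{equation}
The function $c$ is needed only for $k\neq0$, when it converges by (\ref{falloff}). For $k=0$, all terms proportional to $k$ are to be dropped. Since $c'=(n-1)\sigma r^{n-2}$ and $\psi'=-q^2\sigma/Zr^n$, equation (\ref{e2}) integrates to
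\begin{equation}\label{Yint}
Y+2kc+\psi=(n+1)\mu ,
\end{equation}
with $\mu$ constant. For $k=0$ this is the known scaling charge \cite{BT,LLP}. At large $r$, both $c$ and $\sigma c$ equal $r^{n-1}+o(1)$. Integrating $h'=\sigma Y/r^{n+2}$ therefore gives
\begin{equation}\label{hasym}
h=\frac1{\ell^2}+\frac{k}{r^2}-\frac{\mu}{r^{n+1}}+o(r^{-n-1}).
\end{equation}

As in \cite{BB,FL,LPW}, we use the gravitational mass, which is read off from $\mu$. With $\gamma=\omega/16\pi G$, the thermodynamic quantities are
\begin{equation}\label{charges}
M=n\gamma\mu,\quad Q=\gamma q,\quad \Phi=A_t(\rp),\quad S=4\pi\gamma\rp^n,\quad T=\frac{Y_+}{4\pi\rp^n}.
\end{equation}
In particular $TS=\gamma Y_+>0$ and $\Phi Q=\gamma\psi_+\geq0$.

\subsection{Solutions with a prescribed profile}\label{s:profile}

To show that our results cannot be improved we will need a supply of neutral solutions with one scalar. We obtain them by the standard method of reconstructing the potential from the metric \cite{BS,FLW}. For $a>0$ let
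\begin{equation}\label{sigmaa}
\sigma_a=\frac{r^{n-1}}{\sqrt{r^{2n-2}+a^2}} .
\end{equation}
Call a smooth function $\sigma$ on $(0,\infty)$ \emph{admissible} if $\sigma'>0$ and, for some $a$, it equals $\sigma_a$ at large $r$ and is proportional to $\sigma_a$ at small $r$.

Given an admissible $\sigma$, equation (\ref{e1}) defines a scalar that decreases strictly from $+\infty$ to $0$. Choose $\rp$ and $Y_+>0$, and integrate (\ref{e2}) with $h(\rp)=0$. Then $h$ tends to
\begin{equation}\label{hinf}
h_\infty=\int_{\rp}^\infty\frac{\sigma\,dr}{r^{n+2}}\left(Y_+-2k(n-1)\int_{\rp}^r\sigma s^{n-2}ds\right).
\end{equation}
Suppose $h_\infty>0$, and set $\ell^{-2}=h_\infty$. Since $Y$ is monotonic, outside the horizon $h$ either increases, or increases and then decreases to $h_\infty$. In both cases it is positive there. Equation (\ref{e3}) now defines $u$ as a function of $r$, and hence as a smooth function of $\phi>0$. All the Einstein equations hold, and (\ref{e4}) follows from the Bianchi identity because $\phi'\neq0$.

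It remains to check the potential at $\phi=0$. Where $\sigma=\sigma_a$ we have $\sigma c=r^{n-1}$ and
\begin{equation}\label{tail}
\phi=\sqrt{\frac{2n}{n-1}}\,\sinh^{-1}\frac{a}{r^{n-1}},\quad
h=\frac1{\ell^2}+\frac k{r^2}-(n+1)\mu J,\quad
u=\frac{(r^2c)'-(n+1)\mu\ell^2(r^2cJ)'}{(n+1)\sigma r^n}.
\end{equation}
Thus $u$ is analytic in $1/r$ and $u=1+O(r^{2-2n})$. It follows that $u=1+\phi^2b(\phi^{1/(n-1)})$ with $b$ analytic. The potential therefore extends to all real $\phi$ as a $C^2$ function with $u'(0)=0$, and as a smooth function when $D=4$.

\section{Extended thermodynamics}

\subsection{Smarr relation}

Introduce the integral of the potential between $r$ and the horizon,
\begin{equation}
v(r)=(n+1)\int_r^{\rp}\sigma u\,s^n ds,\qquad V=\frac{\omega\, v_0}{n+1}.
\end{equation}
Since $m_+=0$, equation (\ref{e3}) integrates to
\begin{equation}\label{mint}
\frac{v}{\ell^2}=m+k(c-c_+)+\frac{\psi-\psi_+}{2n}.
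\end{equation}
We define the thermodynamic volume by regularizing the same integral at infinity:
\begin{equation}\label{thetadef}
\Theta=\frac{\omega\,\theta}{n+1},\qquad \theta=\lim_{r\to\infty}\left(v(r)+\frac{r^{n+1}}{\sigma}\right).
\end{equation}
Exterior integrals of this type appear in \cite{KRT,HJPY,GWWY}. We show in section \ref{s:first} that (\ref{thetadef}) is conjugate to $P$.

By (\ref{hasym}), $m=-r^{n+1}/\ell^2\sigma-kr^{n-1}+\mu+o(1)$. Hence the limit exists, and
\begin{equation}\label{theta}
\frac{\theta}{\ell^2}=\mu-kc_+-\frac{\psi_+}{2n}.
\end{equation}
We eliminate $kc_+$ using (\ref{Yint}) at the horizon. Since $P\Theta=n\gamma\theta/\ell^2$, the result is the Smarr relation
\begin{equation}\label{smarr}
(D-3)M=(D-2)TS+(D-3)\Phi Q-2P\Theta .
\end{equation}

\subsection{Integration behind the horizon}\label{s:interior}

Subtracting (\ref{theta}) from (\ref{mint}) and eliminating $\mu$ with (\ref{Yint}) gives an identity valid at every radius,
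\begin{equation}\label{pointwise}
\frac{n+1}{\ell^2}\,(v-\theta)=(n+1)m-Y+(n-1)\left(kc-\frac{\psi}{2n}\right).
\end{equation}
We wish to send $r\to0$. Assume that $V$ and $A_t(0)$ are finite. The function $c$ always has a finite limit, so $Y_0$ exists by (\ref{Yint}) and $m_0$ exists by (\ref{mint}). We claim that
\begin{equation}\label{key}
Y_0=(n+1-\beta)\,m_0,\qquad\text{where}\qquad \beta=\lim_{r\to0}\frac{\ln\sigma}{\ln r}.
\end{equation}
Note that $\beta\geq0$, because $\sigma\leq1$.

Suppose first that $m_0\neq0$. From (\ref{defs}),
\begin{equation}
\frac{rh'}{h}=-\frac Ym\longrightarrow-\frac{Y_0}{m_0}.
\end{equation}
Therefore $\ln|h|/\ln r\to-Y_0/m_0$, and $h(\lambda r)/h(r)\to\lambda^{-Y_0/m_0}$ for each $\lambda>0$. Since $\sigma=-r^{n+1}h/m$, the limit $\beta$ exists and obeys (\ref{key}). Moreover, $\sigma$ is regularly varying:
\begin{equation}\label{regvar}
\lim_{r\to0}\sigma(\lambda r)/\sigma(r)=\lambda^\beta\qquad\text{for all }\lambda>0 .
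\end{equation}

In the degenerate case $m_0=0$ we assume that $\beta$ exists and is finite, and must show that $Y_0=0$. Suppose instead that $Y_0\neq0$. As $\sigma$ is monotonic, there is a constant $C>0$ such that, for small $r$,
\begin{equation}
C\,\frac{\sigma(r/2)}{r^{n+1}}\leq\left|\int_{r/2}^r\frac{\sigma Y}{s^{n+2}}\,ds\right|=|h(r)-h(r/2)|=o\!\left(\frac{\sigma(r)}{r^{n+1}}\right).
\end{equation}
The last step uses $m\to0$. Thus $\sigma(r/2)/\sigma(r)\to0$, and $\ln\sigma/\ln r$ diverges along $r=2^{-j}$, which is a contradiction. This proves (\ref{key}).

The limit of (\ref{pointwise}) is now
\begin{equation}\label{difference}
\frac{n+1}{\ell^2}\,(v_0-\theta)=\beta m_0+(n-1)\left(kc_0-\frac{\psi_0}{2n}\right).
\end{equation}
Substituting $m_0=v_0/\ell^2+k(c_+-c_0)-(\psi_0-\psi_+)/2n$ from (\ref{mint}), we reach our main result.

\emph{Let $V$ and $A_t(0)$ be finite. If $m_0\neq0$, the exponent $\beta$ exists and is finite. Whenever it exists and is finite,}
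\begin{equation}\label{main}
\Theta=\left(1-\frac{\beta}{D-1}\right)V-k\,\mathcal K+\mathcal E,
\end{equation}
\emph{where}
\begin{align}
\mathcal K&=\frac{(n-1)\,\omega\ell^2}{(n+1)^2}\left[\beta\int_0^{\rp}\sigma r^{n-2}dr+(n-1)\int_0^\infty(1-\sigma)r^{n-2}dr\right],\label{K}\\
\mathcal E&=\frac{\omega\ell^2q^2}{2n(n+1)^2}\left[\beta\int_0^{\rp}\frac{\sigma\,dr}{Zr^n}+(n-1)\int_0^\infty\frac{\sigma\,dr}{Zr^n}\right].\label{E}
\end{align}
By (\ref{mono}), $\mathcal K>0$ for every hairy solution and $\mathcal E>0$ for every charged one.

For neutral solutions with $k\geq0$ the degenerate case does not occur. Inside the horizon, (\ref{e2}) gives $Y\geq Y_+>0$, and so
\begin{equation}\label{mlower}
m(r)=\frac{r^{n+1}}{\sigma(r)}\int_r^{\rp}\frac{\sigma Y}{s^{n+2}}\,ds\geq\frac{Y_+}{n+1}\left(1-\frac{r^{n+1}}{\rp^{n+1}}\right).
\end{equation}
If $V$ is finite, then $m_0$ and $Y_0$ are positive, and (\ref{key}) gives $\beta<n+1$. Conversely, suppose that (\ref{regvar}) holds with $\beta<n+1$. Karamata's theorem \cite[Prop.~1.5.8]{BGT} states that $\int^xf\sim xf(x)/(\rho+1)$ for a locally bounded function $f$ that varies regularly at infinity with index $\rho>-1$. Applying it to $f(x)=x^n\sigma(1/x)$ in (\ref{mlower}) gives $m\to Y_0/(n+1-\beta)$, so $V$ is finite. Thus, \emph{for $q=0$ and $k\geq0$, the geometric volume is finite if and only if $\sigma$ is regularly varying at $r=0$ with index $0\leq\beta<D-1$.} This replaces the power law assumed in \cite{BB} by a necessary and sufficient condition.

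For neutral hairy black holes satisfying the hypotheses of (\ref{main}), we conclude that
\begin{equation}\label{trichotomy}
\operatorname{sign}\left[\Theta-\left(1-\frac{\beta}{D-1}\right)V\right]=-k .
\end{equation}
The planar formula therefore fails for every such solution with a curved horizon. In addition, (\ref{difference}) gives $\Theta\leq V$ for $k=0$ and $\Theta<V$ for $k=1$.

When $\sigma\sim r^\beta$ and $m_0>0$, the singularity is of the Kasner type studied in \cite{FHKS}, with transverse exponent $2/(n+1+\beta)$. In that situation and for $D=4$, $m_0$ is the constant $\Xi$ of \cite{XL1}, and (\ref{key}) reduces to the near-singularity evaluations in \cite{Lyu,XL2}.

\subsection{Extended first law}\label{s:first}

We now verify that $\Theta$ is conjugate to the pressure. The argument is the radial form of the Hamiltonian identity used in \cite{KRT,BB,LPW}. Consider a smooth family of solutions along which $\rp$, $q$, $\Lambda$ and the scalar asymptotics may all vary, at fixed $\omega$. We assume that $\phi'$ and $\delta\phi'$ obey (\ref{falloff}) locally uniformly in the family. Then $\delta\sigma=O(r^{-2\Delta})$, and the derivation of (\ref{hasym}) also gives
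\begin{equation}\label{dh}
r^{n+1}\,\delta(h-\ell^{-2})\longrightarrow-\delta\mu .
\end{equation}

In terms of $B=-m/\sigma=r^{n+1}h/\sigma^2$, equations (\ref{e1}) and (\ref{e3}) combine into
\begin{equation}
nB'+\tfrac12r|\phi'|^2B=kn(n-1)r^{n-2}-\mathcal U .
\end{equation}
Varying this equation, multiplying by $\sigma$ and using (\ref{e1}) and (\ref{e4}), we find
\begin{equation}\label{gauss}
\left(n\sigma\,\delta B+r\sigma B\,\phi'\cdot\delta\phi\right)'=-2\sigma u\,r^n\delta\Lambda-\frac{\sigma q\,\delta q}{Zr^n}.
\end{equation}
At the horizon $B=0$ and $\sigma\delta B=-Y_+\delta\rp/\rp$, so the quantity in parentheses equals $-T\delta S/\gamma$. We integrate (\ref{gauss}) outwards and use $\sigma\delta B=r^{n+1}\delta h/\sigma-2\sigma B\,\delta\ln\sigma$. This gives
\begin{align}
\frac{T\delta S+\Phi\,\delta Q}{\gamma}=\lim_{r\to\infty}\bigg[&-\frac{nr^{n+1}}{\sigma}\,\delta(h-\ell^{-2})-n\left(v+\frac{r^{n+1}}\sigma\right)\delta(\ell^{-2})\nonumber\\
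&+\sigma B\left(2n\,\delta\ln\sigma-r\phi'\cdot\delta\phi\right)\bigg].
\end{align}
The first two terms converge by (\ref{dh}) and (\ref{thetadef}), so the third converges too. We obtain
\begin{equation}\label{firstlaw}
\delta M=T\delta S+\Phi\,\delta Q+\Theta\,\delta P-\mathcal W,\qquad
\mathcal W=\gamma\lim_{r\to\infty}\sigma B\left(2n\,\delta\ln\sigma-r\phi'\cdot\delta\phi\right).
\end{equation}

The term $\mathcal W$ is the scalar work term of \cite{LPW}, written without an asymptotic expansion. It vanishes when the tail of each scalar changes only by a dilation. More precisely, let $(\phi^i)'=O(r^{-1-\Delta_i})$ and $\delta\phi^i=\epsilon_i\,r(\phi^i)'+\chi^i$, where $\epsilon_i$ is constant and both $\chi^i$ and $r(\chi^i)'$ are $o(r^{\Delta_i-n-1})$. By (\ref{e1}),
\begin{equation}
2n\,\delta\ln\sigma-r\phi'\cdot\delta\phi=-2\int_r^\infty s\,\phi'\cdot\delta\phi'\,ds-r\phi'\cdot\delta\phi .
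\end{equation}
The terms proportional to $\epsilon_i$ cancel exactly and the rest is $o(r^{-n-1})$, so $\mathcal W=0$. This applies in particular to a rescaling of all lengths, which is available for every solution and has $\delta P\neq0$. Hence $\Theta$ is the only possible coefficient of $\delta P$.

To compare with \cite{BB}, we also let $\omega$ vary. Since $M$, $S$ and $Q$ are proportional to $\omega$, this adds $(M-TS-\Phi Q)\delta\omega/\omega$ to (\ref{firstlaw}). For a neutral brane, $P\Theta=M$ and $M-TS=-M/n$. Reference \cite{BB} sets $\omega=\prod_i(L^i/\ell)$, so that $\delta\omega/\omega=n\,\delta P/2P$ at fixed $L^i$. The coefficient of $\delta P$ then becomes $\Theta/2$, which explains the factor of $1/2$ found there.

\subsection{The interior does not determine the volume}\label{s:nogo}

The term $\mathcal K$ involves the hair outside the horizon. One might hope to remove this dependence by a better definition of the geometric volume, or by using horizon data as in \cite{FL}. We now show that this is impossible for $k=\pm1$.

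Start from a solution of section \ref{s:profile}, for example $\sigma=\sigma_a$ with $Y_+$ large, and fix any $r_1>\rp$. Keeping $\rp$ and $Y_+$ fixed, replace $\sigma$ by $\sigma+\epsilon_1\chi_1+\epsilon_2\chi_2$, where the $\chi_i$ are smooth and compactly supported in $(r_1,\infty)$. For small $\epsilon_i$ the profile remains admissible, and the metric is unchanged for $r\leq r_1$. From (\ref{cpsiJ}) and (\ref{hinf}),
\begin{equation}
\delta c_+=-(n-1)\int\delta\sigma\,r^{n-2}dr,\qquad
\delta h_\infty=\int\delta\sigma\,r^{n-2}\,w\,dr,\qquad w=\frac{Y}{r^{2n}}-2k(n-1)J .
\end{equation}
At large $r$ we have $w\sim-\frac{4kn}{n+1}r^{-n-1}$, so $w$ is not constant on $(r_1,\infty)$. Take $\chi_1$ and $\chi_2$ to be narrow positive bumps at two points where $w$ has different values. The map $(\epsilon_1,\epsilon_2)\mapsto(c_+,h_\infty)$ then has an invertible Jacobian at the origin. By the inverse function theorem, we can change $c_+$ while keeping $h_\infty=\ell^{-2}$ fixed. This changes the thermodynamic volume, because (\ref{Yint}) and (\ref{theta}) give
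\begin{equation}
(n+1)\,\theta/\ell^2=Y_+-(n-1)kc_+ .
\end{equation}

Let $u_1$ and $u_2$ be the potentials of the original and the deformed solution. Both black holes solve the two-scalar theory with $u=u_1(\phi^1)+u_2(\phi^2)-1$, since either scalar can consistently be set to zero. We have proved the following.

\emph{For every $D\geq4$ and $k=\pm1$, there is a theory with two neutral black holes that have the same pressure and the same metric (\ref{metric}) on $0<r\leq r_1$, where $r_1>\rp$, but different $\Theta$.}

The time coordinate is normalized at infinity in both solutions, so they share $T$, $S$, $\sigma_+$, $\beta$ and $V$. No formula built from the pressure, the interior geometry and the near-horizon geometry can therefore give $\Theta$ in general.

\subsection{Isoperimetric bounds}\label{s:iso}

The exterior alone gives a second expression for $\Theta$. Let $\langle\,\cdot\,\rangle$ denote the average over $r>\rp$ with the probability measure $-J'dr/J_+$. Integrating $h'=-J'Y$ from the horizon to infinity gives $\ell^{-2}=J_+\langle Y\rangle$. With (\ref{Yint}) and (\ref{theta}), this becomes
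\begin{equation}\label{exterior}
(n+1)\,\theta=\frac1{J_+}-k\ell^2X_c+\ell^2X_\psi,
\end{equation}
where
\begin{equation}
X_c=(n+1)c_+-2\langle c\rangle,\qquad X_\psi=\langle\psi\rangle-\frac{n+1}{2n}\,\psi_+ .
\end{equation}
The potential does not appear in (\ref{exterior}), and each term can be bounded using the monotonicity of $\sigma$. For $p>0$ define
\begin{equation}
\bar\sigma_p(r)=p\,r^p\int_r^\infty\frac{\sigma\,ds}{s^{p+1}}=\sigma(r)+\int_r^\infty\left(\frac rs\right)^p\sigma'(s)\,ds .
\end{equation}
The second form shows that
\begin{equation}\label{chain}
\sigma\leq\bar\sigma_{n+1}\leq\bar\sigma_{n-1}\leq1 .
\end{equation}
Since $\bar\sigma_{n+1}=(n+1)r^{n+1}J$, the first term of (\ref{exterior}) satisfies
\begin{equation}\label{Jbounds}
\rp^{n+1}\leq\frac1{(n+1)J_+}\leq\frac{\rp^{n+1}}{\sigma_+}.
\end{equation}
Both inequalities are strict unless the scalars are constant outside the horizon.

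For the second term we write $c_+J_+=-\int_{\rp}^\infty(cJ)'dr$ and use $c\geq r^{n-1}$:
\begin{equation}\label{Xc}
J_+X_c=-\int_{\rp}^\infty\left[(n-1)cJ'+(n+1)Jc'\right]dr
=(n-1)\int_{\rp}^\infty\frac{\sigma}{r^3}\left(\frac{c}{r^{n-1}}-\bar\sigma_{n+1}\right)dr\geq0 .
\end{equation}
For the third term we assume that
\begin{equation}\label{Zcond}
q=0,\qquad\text{or}\qquad Z(\phi(r))\ \text{is non-increasing for }r\geq\rp .
\end{equation}
This includes a minimally coupled Maxwell field, and it implies $(n-1)r^{n-1}\psi\geq q^2\bar\sigma_{n-1}/Z$. Writing $\psi_+J_+$ as an integral in the same way,
\begin{equation}\label{Xpsi}
2nJ_+X_\psi=\int_{\rp}^\infty\left[(n+1)J\psi'-(n-1)\psi J'\right]dr
\geq\int_{\rp}^\infty\frac{q^2\sigma}{Zr^{2n+1}}\left(\bar\sigma_{n-1}-\bar\sigma_{n+1}\right)dr\geq0 .
\end{equation}
Both $X_c$ and $X_\psi$ vanish when the scalars are constant outside the horizon. Inserting these bounds in (\ref{exterior}) proves the reverse isoperimetric inequality for non-positive horizon curvature.

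\emph{For $k=0$ or $k=-1$, any potential, and under condition (\ref{Zcond}),}
\begin{equation}\label{RII}
\Theta\geq\VE ,
\end{equation}
\emph{with equality if and only if the scalars are constant outside the horizon.}

For neutral branes $P\Theta=M$, so that case of (\ref{RII}) is the planar Penrose inequality, treated in \cite{XY}. The hyperbolic and charged cases need (\ref{Xc}) and (\ref{Xpsi}).

The upper bound in (\ref{Jbounds}) gives a complementary statement. \emph{For neutral solutions with $k\geq0$ and hair outside the horizon,}
\begin{equation}\label{FLbound}
\Theta<\VE/\sigma_+ .
\end{equation}
When the whole potential scales with $\Lambda$, the formula of \cite{FL} is thus a strict upper bound for these solutions. This does not conflict with the neutral examples of \cite{FL}, where part of the potential is held fixed as $\Lambda$ varies.

For $k=1$ the curvature term lowers $\Theta$, and we will see in section \ref{s:neutral} that it can make $\Theta$ negative. A lower bound survives when the free energy is non-positive. By (\ref{Yint}) and (\ref{theta}),
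\begin{equation}\label{free}
\frac{M-TS}{\gamma}=c_+-\frac\theta{\ell^2}+\left(1-\frac1{2n}\right)\psi_+ ,
\end{equation}
so $M\leq TS$ implies $\ell^2c_+\leq\theta$. Since $c$ is strictly increasing, $X_c<(n-1)c_+$. Equation (\ref{exterior}) then gives $(n+1)\theta>(n+1)\rp^{n+1}-(n-1)\theta$. Hence, \emph{for $k=1$, $M-TS\leq0$, any potential, and under condition (\ref{Zcond}),}
\begin{equation}\label{sphere}
\Theta>\frac{D-1}{2(D-2)}\,\VE .
\end{equation}

The constant in (\ref{sphere}) is optimal. Set $\rp=1$, and choose an admissible profile with $\sigma(1)\geq1-\epsilon$ that stays below $1-\epsilon/2$ over a range long enough to make $c_+\geq1/\epsilon$. Take $Y_+=2nc_+$. Then $\mu=2c_+$, $M=TS$ and
\begin{equation}
h_\infty=2J_+\left(nc_+-\langle c-c_+\rangle\right).
\end{equation}
As $\epsilon\to0$ we have $J_+\to1/(n+1)$, while $0\leq\langle c-c_+\rangle\leq\langle r^{n-1}\rangle\leq1/2J_+$ remains bounded. So $h_\infty>0$ for small $\epsilon$, and section \ref{s:profile} yields a black hole. For this sequence of solutions, $\Theta/\VE=\theta=c_+/h_\infty$ tends to $(n+1)/2n$, as claimed.

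\section{Application to explicit solutions}

\subsection{Neutral solution with a fixed exponent}\label{s:neutral}

Take $D=4$ and the potential
\begin{equation}
u=\frac{2+\cosh\phi}{3}+\eta\left[\phi\,(2+\cosh\phi)-3\sinh\phi\right],\qquad\eta>0 .
\end{equation}
This theory has known exact black holes \cite{Zlo,Anabalon,FLW}, which correspond to $\sigma=\sigma_a$ for all $r$. Equation (\ref{tail}) gives $c=\sqrt{r^2+a^2}$ and
\begin{equation}
r=\frac{a}{\sinh(\phi/2)},\qquad h=\frac k{r^2}+\frac{1-3\eta(\sinh\phi-\phi)}{\ell^2},\qquad \mu=\frac{4\eta a^3}{\ell^2}.
\end{equation}
Every member of the family has $\beta=1$.

We can compute both volumes directly. Here $m=-c\,r^2h$ tends to $3\mu/2-ka$ at the singularity, so (\ref{mint}) and (\ref{theta}) give
\begin{equation}
V=\frac{\omega\ell^2}3\left(\frac{3\mu}2-kc_+\right),\qquad \Theta=\frac{\omega\ell^2}3\left(\mu-kc_+\right).
\end{equation}
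Thus $\Theta=\frac23V-k\omega\ell^2c_+/9$. This agrees with (\ref{main}), since the bracket in (\ref{K}) equals $(c_+-a)+a$. Note also that $PV=TS$, so $V$ is positive.

Each value $\phi_+>0$ of the scalar at the horizon gives a black hole. The condition $h(\rp)=0$ fixes $k$ to be the sign of $3\eta(\sinh\phi_+-\phi_+)-1$, and fixes $a$ when $k\neq0$. This zero is unique and simple, because $h$ increases while $Y=3\mu-2kc$ is positive and exceeds $\ell^{-2}$ wherever it is not. We find
\begin{equation}
\frac\Theta V=\frac{1-z}{3/2-z},\qquad
z=\frac{kc_+}{\mu}=\frac{\left[3\eta(\sinh\phi_+-\phi_+)-1\right]\coth(\phi_+/2)}{4\eta\sinh^2(\phi_+/2)} .
\end{equation}
The function $z$ is continuous, is smaller than $3/2$ because $V>0$, and tends to $-\infty$ and $3/2$ as $\phi_+\to0$ and $\phi_+\to\infty$ respectively. The ratio $\Theta/V$ therefore takes every value in $(2/3,1)$ for $k=-1$, equals $2/3$ for $k=0$, and takes every value in $(-\infty,2/3)$ for $k=1$.

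For curved horizons there is thus no constant of proportionality, even if it is allowed to depend on the theory and on $\beta$. The spherical solutions with $z>1$ have positive $M$, $T$ and $V$ but negative $\Theta$, so (\ref{RII}) does not extend to $k=1$.

\subsection{Supergravity solutions}

To test the charge term, consider the single-charge black hole of four-dimensional gauged supergravity \cite{DL,CGKP}. In a coordinate $x$ with $dx=\sigma\,dr$, and for $b,\nu>0$,
\begin{equation}
r^4=x^3(x+b),\qquad h=\frac1{\ell^2}+\frac{kx-\nu}{x^2(x+b)},\qquad \psi=\frac{b(\nu+kb)}{x+b},\qquad c=x+\frac b4 ,
\end{equation}
with $\nu+kb>0$. At the singularity $x=0$ we have $\beta=1/3$, $m_0=3\nu/4$, $c_0=b/4$ and $\psi_0=\nu+kb$. The right-hand side of (\ref{difference}) is
\begin{equation}
\frac\nu4+\frac{kb}4-\frac{\nu+kb}4=0 .
\end{equation}
Hence $\Theta=V$, as found in \cite{CGKP}. The equality results from a cancellation between the contributions of the singularity, the curvature and the charge.

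To test (\ref{RII}), consider the neutral hyperbolic black hole of \cite{MTZ}. With $\tau=2\pi\ell T$, it has $M=\gamma\ell(\tau^2-1)$ and areal radius $\rp=\ell\sqrt\tau$. The Smarr relation (\ref{smarr}) gives
\begin{equation}
\frac{\Theta}{\VE}=\frac{3\tau^2+1}{4\tau^{3/2}} .
\end{equation}
This is at least one by the inequality of arithmetic and geometric means. Equality holds only at $\tau=1$, where the hair vanishes.

\section{Discussion}

We have extended the relation between the geometric and thermodynamic volumes to curved horizons, electric charge, several scalars and varying scalar asymptotics. The result (\ref{main}) answers the question left open in \cite{BB} in the negative. For a neutral brane, $Y$ is constant and carries the value of the mass from infinity to the singularity. Horizon curvature acts as a source for $Y$, with a strength that depends on the hair at every radius. Section \ref{s:nogo} shows that this dependence cannot be traded for interior or horizon data. What does hold for general potentials is a set of inequalities, (\ref{trichotomy}), (\ref{RII}), (\ref{FLbound}) and (\ref{sphere}), all of which follow from the monotonicity of $\sigma$.

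Our $\Theta$ is defined with the gravitational mass and with the whole potential proportional to $\Lambda$. Holding some couplings fixed, or adding a scalar boundary energy when $\mathcal W\neq0$, generally defines a different volume. For curved horizons we have excluded scalars that decay at or below the rate set by the unitarity bound, since $c$ would then need counterterms. When $A_t$ diverges at the singularity, as it does for Reissner--Nordstr\"om, the identity (\ref{pointwise}) still holds but its terms do not converge separately.

Two questions remain open. We do not know whether the condition (\ref{Zcond}) on the gauge coupling can be dropped from (\ref{RII}). It would also be interesting to include rotation, which already separates the two volumes in the absence of hair \cite{CGKP}.

\end{document}
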